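\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Auerbach bases without Schauder orderings]{Auerbach bases which are not Schauder bases in any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Banach space with a $1$-symmetric basis which is not isomorphic to $\ell^2$ has an Auerbach basis which is not strong, and hence is not a Schauder basis in any order. This answers a question of Randrianantoanina, Wojciechowski and Zatitskii, left open by them even for $\ell^p$, $1<p<\infty$. A finite-dimensional construction then gives an Auerbach basis without a Schauder ordering in every space with a $1$-unconditional basis which is not isomorphic to $\ell^2$. We also show that ``isomorphic'' cannot be replaced here by ``isometric'', which settles the isometric form of two further questions of the same authors.
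\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main notions}
An orthonormal basis has two familiar features: its vectors and coordinate functionals have norm one, and its expansions converge. In a Hilbert space the first feature implies the second. We study in which other spaces this implication survives. Let us fix the terminology first.

All our spaces are real and separable. Let $\{x_n\}\subset X$ and $\{x_n^*\}\subset X^*$ satisfy $x_n^*(x_m)=\delta_{nm}$. The system $\{x_n\}$ is a \emph{Markushevich basis} (an \emph{M-basis}) if its span is dense in $X$ and the functionals $x_n^*$ separate the points of $X$. It is \emph{$(1+\eps_n)$-bounded} if $\|x_n\|\cdot\|x_n^*\|\le 1+\eps_n$ for all $n$, and it is an \emph{Auerbach basis} if $\|x_n\|=\|x_n^*\|=1$ for all $n$.

The \emph{basis constant} of an ordered M-basis is the supremum of the norms of the projections $x\mapsto\sum_{n\le N}x_n^*(x)x_n$. It is finite exactly when the system is a \emph{Schauder basis}. An M-basis is \emph{strong} if every $x\in X$ lies in the closed span of the vectors $x_n^*(x)x_n$. This property does not depend on the order, and every Schauder basis has it. Non-strong M-bases appear in the theory of spectral synthesis, see \cite{Mar70}.

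A Schauder basis $(e_i)$ is \emph{$1$-unconditional} if $\|\sum a_ie_i\|$ does not depend on the signs of the coefficients. It is \emph{$1$-symmetric} if this norm does not depend on their order either. For a finite set $G$ of indices, $d(G)$ denotes the Banach--Mazur distance from $\spn\{e_i\}_{i\in G}$ to the Euclidean space of the same dimension.

\subsection{Formulations of the results}
Randrianantoanina, Wojciechowski and Zatitskii \cite{RWZ24} proved that if $\sum\eps_n<\infty$, then every normalized $(1+\eps_n)$-bounded M-basis of $\ell^2$ is equivalent to an orthonormal basis. Tselishchev \cite{Tse24} proved that if $\sum\eps_n=\infty$, then $\ell^2$ has a $(1+\eps_n)$-bounded M-basis which is not strong. Improving a result of \cite{RWZ24}, he also obtained $(1+\eps_n)$-bounded M-bases without a Schauder ordering in every separable space, provided that $\sum\eps_n^2=\infty$.

Much less is known about exact Auerbach bases if renorming is not allowed. In \cite{RWZ24} an Auerbach basis without a Schauder ordering was found in $\ell^1$ and in symmetric spaces sufficiently close to $\ell^1$, by means of the quantitative idempotent theorem of Green and Sanders. In $\ell^p$ with $1<p<\infty$, $p\ne2$, and in the other non-Hilbertian symmetric spaces of type $2$ or cotype $2$, the examples of \cite{RWZ24} are only shown not to be unconditional. The introduction of that paper raises the following questions.

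\begin{enumerate}
\item[(Q1)] Does every $1$-symmetric sequence space not isomorphic to $\ell^2$ have an Auerbach basis which is not a Schauder basis in any order? In particular, does $\ell^p$, $1<p<\infty$, $p\neq2$?
\item[(Q2)] Is the Hilbert space the only space all of whose Auerbach bases are unconditional, or at least Schauder, bases?
\item[(Q3)] Is there a space other than the Hilbert space in which this holds for all $(1+\eps_n)$-bounded M-bases with sufficiently small $\eps_n$?
\end{enumerate}

Our first result answers (Q1), with a stronger conclusion than was asked for.

\begin{theorem}\label{thm:sym}
Let $X$ be an infinite-dimensional Banach space with a $1$-symmetric basis. If $X$ is not isomorphic to $\ell^2$, then it has an Auerbach basis which is not strong.
\end{theorem}

The idea of the proof comes from \cite{Tse24}. There the system consists of two families. A fixed vector has zero coefficients along one of them and is orthogonal to the other, and completeness is ensured by a sequence of weights which is not square summable. In a Hilbert space these weights are paid for by the numbers $\eps_n$. In our setting $X$ or $X^*$ contains a sequence which is not square summable, and we show that this allows one to take $\eps_n=0$. As in \cite{RWZ24}, the Auerbach property comes from orthogonal vectors of constant modulus. Our finite-dimensional blocks, however, are linked into a chain, somewhat as in the tridiagonal example of Larson and Wogen \cite{LW90}.

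If we only want to exclude Schauder orderings, then symmetry is not needed. This follows from a finite-dimensional statement.

\begin{theorem}\label{thm:fin}
There is a constant $c>0$ such that the following holds whenever $n$ is a sufficiently large power of $2$. Every normed space with a $1$-unconditional basis $(e_i)_{i=1}^{2n}$ has an Auerbach basis whose basis constant in every order is at least
\[
c\,\min_G d(G)^{1/2}.
\]
Here $G$ runs over the sets obtained by deleting one element from $\{1,\dots,n\}$ or from $\{n+1,\dots,2n\}$.
\end{theorem}

To treat all orders at once we stop the expansion halfway, as is done in \cite{RWZ24} and \cite{Tse24}. The other ingredient is a discrete version of the phenomenon behind Kashin's splitting theorem \cite{Kas77}: a vector cannot be concentrated in two bases in random mutual position.

\begin{corollary}\label{cor:unc}
Let $X$ be an infinite-dimensional Banach space with a $1$-unconditional basis. If $X$ is not isomorphic to $\ell^2$, then it has a strong Auerbach basis which is not a Schauder basis in any order.
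\end{corollary}

Let us deduce the corollary. The numbers $d(G)$ are unbounded as $G$ runs over the finite subsets of any tail of $\mathbb N$. Otherwise, by the parallelogram law and unconditionality, the normalized basis would be equivalent to the standard basis of $\ell^2$. So we can cut $\mathbb N$ into consecutive intervals $I_j$ of lengths $2n_j$, where $n_j$ are large powers of $2$, such that $I_j$ contains four disjoint sets $G$ with $\#G\le n_j/2$ and $d(G)\ge j^2$. Reorder $I_j$ so that each half contains two of these sets. Deleting one element from a half leaves one of them intact. Hence Theorem~\ref{thm:fin} gives an Auerbach basis of $\spn\{e_i\}_{i\in I_j}$ whose basis constant in every order is at least $cj$.

The coordinate projections of $X$ are contractions, so the union of these bases is an Auerbach basis of $X$. It is strong because the partial sums over whole blocks converge. In any order, its basis constant is at least $cj$ for every $j$. This proves the corollary.

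Thus, among spaces with a $1$-unconditional basis, the properties in (Q2) and (Q3) force the space to be isomorphic to $\ell^2$. They do not force it to be isometric to $\ell^2$.

\begin{theorem}\label{thm:iso}
Let $F$ be a finite-dimensional normed space and $X=F\oplus_2\ell^2$. If $\eps_n\ge0$ and $\sum\eps_n<\infty$, then every normalized $(1+\eps_n)$-bounded M-basis of $X$ is equivalent to the standard basis of $\ell^2$.
\end{theorem}

If $F$ is the plane with the $\ell^1$ norm, then $X$ has a $1$-unconditional Auerbach basis and is not a Hilbert space. So, in the isometric sense, the answer to (Q2) is negative and the answer to (Q3) is positive. The summability condition is sharp: if $\sum\eps_n=\infty$, one can join an Auerbach basis of $F$ to the non-strong basis from \cite{Tse24}. We do not treat the isomorphic form of (Q2) and (Q3) for spaces without a $1$-unconditional basis.

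\section{Proof of Theorem 1}

We normalize the symmetric basis $(e_i)$ and regard $X$ and $X^*$ as sequence spaces with norms $\|\cdot\|$ and $\|\cdot\|_*$ and the usual pairing $\langle\cdot,\cdot\rangle$. Both contain $\ell^1$. By $c_{00}$ we denote the space of finitely supported sequences.

If both ratios $\|a\|_2/\|a\|$ and $\|a\|_2/\|a\|_*$ were bounded on $c_{00}$, then by duality $X$ would be isomorphic to $\ell^2$. So one of the two norms, which we denote by $\|\cdot\|_Z$, satisfies
\begin{equation}\label{eq:Z}
\sup_{a\in c_{00}\setminus\{0\}}\frac{\|a\|_2}{\|a\|_Z}=\infty.
\end{equation}
This norm is $1$-symmetric and $\|e_i\|_Z=1$.

\subsection{Flat vectors}
Call a vector of $c_{00}$ \emph{flat} if all its nonzero coordinates have the same modulus. If $u$ is flat and $\|u\|_2=1$, then the projection $v\mapsto\langle v,u\rangle u$ is a contraction on $X$. Indeed, up to changes of signs, it is the restriction to the support of $u$ followed by averaging over the permutations of this support. Therefore $\|u\|\cdot\|u\|_*=1$.

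Consequently, if $\{u_n\}$ is an orthonormal system of flat vectors whose linear span is $c_{00}$, then
\[
x_n=u_n/\|u_n\|,\qquad x_n^*=\|u_n\|\,u_n
\]
is an Auerbach basis of $X$. We will construct such a system together with two sequences $s$ and $z$, one in $X$ and the other in $X^*$, such that
\begin{equation}\label{eq:goal}
\langle s,z\rangle\ne0,\qquad \langle u_n,s\rangle\langle u_n,z\rangle=0\quad\text{for all }n.
\end{equation}
This is enough. If $x$ is the one of them which lies in $X$, then the other is a functional which vanishes on every $x_n^*(x)x_n$ but not on $x$.

\subsection{Boolean functions with small coefficients}
Consider the cube $\{-1,1\}^m$ with the uniform probability measure, and let $N=2^m$. For a function $f$ on the cube, let $\widehat f\in\R^N$ be the vector of its coefficients with respect to the Walsh functions $\chi$, that is, the products of coordinates. We list the constant function first, so the first coordinate of $\widehat f$ is the mean of $f$. The vectors
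\[
w_y=\big(N^{-1/2}\chi(y)\big)_\chi,\qquad y\in\{-1,1\}^m,
\]
form an orthonormal basis of $\R^N$ consisting of flat vectors with full support. We call it the Walsh basis. Note that
\begin{equation}\label{eq:walsh}
\langle w_y,e_1\rangle=N^{-1/2},\qquad \langle w_y,\widehat f\,\rangle=N^{-1/2}f(y).
\end{equation}

\begin{lemma}\label{lem:bool}
Let $0<\eta\le1/2$. For every sufficiently large $m$ there is a function $f\colon\{-1,1\}^m\to\{-1,1\}$ with mean zero such that $\|\widehat f\|_Z\le\eta$.
\end{lemma}

\begin{proof}
It suffices to find one such $m$, since we can add dummy variables. By \eqref{eq:Z} there is a nonnegative $a\in c_{00}$ with $\|a\|_Z\le\eta$ and $\|a\|_2^2\ge16$. Its coordinates are at most $1/2$. We will decrease some of them, which does not increase $\|a\|_Z$.

Round each nonzero coordinate down to a number $2^{-j}$, $j\ge1$. Then replace at most half of the coordinates of each size by zeros, so that each value $2^{-j}$ which occurs does so exactly $2^{l_j}$ times, with $l_j$ an integer. The numbers $\mu_j=2^{l_j-2j}$ now have sum at least $16/8=2$. The indices with $l_j<j$ contribute at most $\sum_{j\ge1}2^{-j}=1$, and we discard them. If $l_j>2j$, we decrease $l_j$ to $2j$. After that
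\[
j\le l_j\le 2j,\qquad \sum_j\mu_j\ge1 .
\]

List the numbers $\mu_j$ in non-increasing order. Each of them divides $1$ and the sum of the preceding ones, so some partial sum equals $1$. Let $J$ be the set of indices in this partial sum. Consecutive intervals of these lengths are dyadic and partition $[0,1)$. In terms of binary digits, this gives a partition of a discrete cube into subcubes $Q_j$, $j\in J$, where $Q_j$ is defined by fixing $2j-l_j$ coordinates. The function $\mathbf 1_{Q_j}$ has $2^{2j-l_j}$ nonzero Walsh coefficients, all of modulus $\mu_j$.

The function $(1+t+t'-tt')/2$ on $\{-1,1\}^2$ takes the values $\pm1$. Let $g_j$ be a product of $l_j-j$ copies of it, each in its own pair of new variables; this is a standard bent function \cite{Rot76}. It has $4^{l_j-j}$ nonzero coefficients, all of modulus $2^{j-l_j}$. Take one more new variable $r_j$ for each $j\in J$ and put
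\[
f=\sum_{j\in J}\mathbf 1_{Q_j}\,g_j\,r_j .
\]
Then $f=\pm1$ everywhere. The $j$-th summand has $2^{l_j}$ nonzero coefficients, all of modulus $2^{-j}$. Because of the factors $r_j$, different summands involve different Walsh functions, none of them constant. So $f$ has mean zero, and $|\widehat f|$ is a rearrangement of a sequence dominated by $a$.
\end{proof}

\subsection{The construction}
Put $N_0=2$, and let $f_0$ be the function on $\{-1,1\}$ with $f_0(1)=1$ and $f_0(-1)=0$. For $k\ge1$ let $f_k$ be given by Lemma~\ref{lem:bool} with $\eta=3^{-k}$, on a cube with $N_k$ points, where $N_0<N_1<N_2<\dots$. Define
\[
q_k=N_{k+1}/N_k,\qquad \sigma_k=3^{-\lceil k/2\rceil},\qquad \tau_k=3^{\lfloor k/2\rfloor}\qquad(k\ge0).
\]

Partition $\mathbb N$ into finite sets, called \emph{cells}. There is one cell of level $k$ for each even $k\ge0$, and there are three cells of level $k$ for each odd $k$. A cell of level $k$ has $N_{k+1}$ elements, and we identify the space of sequences supported on it with $\R^{N_k}\otimes\R^{q_k}$. On every such cell we put
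\begin{equation}\label{eq:sz}
s=\sigma_k\,e_1\otimes e_1,\qquad z=\tau_k\,\widehat{f_k}\otimes e_1 .
\end{equation}

Let $\{w_y\}$ and $\{w'_{y'}\}$ be the Walsh bases of $\R^{N_k}$ and $\R^{q_k}$. In a cell of level $k$ we take the orthonormal basis formed by the flat vectors
\[
w_y\otimes w'_{y'}\quad\text{for }f_k(y)=1,\qquad\qquad w_y\otimes e_i\quad\text{for }f_k(y)\ne1,
\]
with all possible $y'$ and $i$. We divide these vectors into three classes and compute their inner products by \eqref{eq:walsh}.

\begin{itemize}
\item The vectors $u=w_y\otimes w'_{y'}$ with $f_k(y)=1$ are \emph{outgoing}. There are $N_{k+1}/2$ of them, each has support of size $N_{k+1}$, and
\begin{equation}\label{eq:out}
\langle u,s\rangle=\sigma_kN_{k+1}^{-1/2},\qquad \langle u,z\rangle=\tau_kN_{k+1}^{-1/2}.
\end{equation}
\item The vectors $u=w_y\otimes e_1$ with $f_k(y)=-1$ are \emph{incoming}. There are none for $k=0$. For $k\ge1$ there are $N_k/2$ of them, each has support of size $N_k$, and
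\begin{equation}\label{eq:in}
\langle u,s\rangle=\sigma_kN_k^{-1/2},\qquad \langle u,z\rangle=-\tau_kN_k^{-1/2}.
\end{equation}
\item All the remaining vectors satisfy $\langle u,z\rangle=0$. We leave them unchanged.
\end{itemize}

Now fix $k\ge0$. The levels $k$ and $k+1$ together have four cells. Group the outgoing vectors of level $k$ and the incoming vectors of level $k+1$ into $N_{k+1}/2$ quadruples $(v_1,v_2,v_3,v_4)$, each containing one vector from each of the four cells. We list the outgoing vectors first. By \eqref{eq:out} and \eqref{eq:in}, the vectors
\[
S=\big(\langle v_i,s\rangle\big)_{i=1}^4,\qquad T=\big(\langle v_i,z\rangle\big)_{i=1}^4
\]
are proportional, respectively, to
\begin{align*}
(3,1,1,1)\ \text{ and }\ (1,-1,-1,-1)&\qquad\text{if $k$ is even},\\
(1,1,1,1)\ \text{ and }\ (1,1,1,-3)&\qquad\text{if $k$ is odd}.
\end{align*}
In both cases $S\perp T$, and one of the two is a multiple of a vector of signs. Take a $4\times4$ Hadamard matrix $(h_{ji})$ which has this vector of signs as a row. Then every row of the matrix is orthogonal to $S$ or to $T$. We replace the quadruple by the four vectors
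\begin{equation}\label{eq:new}
\frac12\sum_{i=1}^4h_{ji}v_i,\qquad j=1,\dots,4 .
\end{equation}
We do this for all quadruples and all $k$, and enumerate the resulting system as $\{u_n\}$.

\subsection{The system is an Auerbach basis}
Before the replacement we had an orthonormal system of flat vectors spanning $c_{00}$. Each incoming or outgoing vector belongs to exactly one quadruple, and \eqref{eq:new} is an orthogonal transformation of this quadruple. So $\{u_n\}$ is again orthonormal and spans $c_{00}$. The vectors of a quadruple are flat and have disjoint supports of the same size $N_{k+1}$, so the vectors \eqref{eq:new} are flat too. Hence $\{u_n/\|u_n\|\}$ is an Auerbach basis of $X$.

\subsection{The basis is not strong}
Since $\sum\sigma_k<\infty$, the sequence $s$ lies in $\ell^1$, and hence in both $X$ and $X^*$. Since
\[
\sum_{k\ge1}\tau_k\|\widehat{f_k}\|_Z\le\sum_{k\ge1}3^{-k/2}<\infty,
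\]
the sequence $z$ lies in $X$ or in $X^*$, according to the choice of $\|\cdot\|_Z$.

By \eqref{eq:sz}, a cell of level $k$ contributes to $\langle s,z\rangle$ the mean of $f_k$ multiplied by $\sigma_k\tau_k$. This mean vanishes for $k\ge1$, so $\langle s,z\rangle=1/2$. On the other hand, each vector \eqref{eq:new} is orthogonal to $s$ or to $z$, and each unchanged vector is orthogonal to $z$. Thus \eqref{eq:goal} holds, and Theorem~\ref{thm:sym} is proved.

We remark that a single system $\{u_n\}$ serves $c_0$ and all the spaces $\ell^p$, $1\le p<\infty$, $p\ne2$. It suffices to take for $f_k$ the product of one variable and a bent function of $2k^2$ other variables, since then $z\in\ell^q$ for every $q>2$.

\section{Proof of Theorem 2}

We identify our space and its dual with $\R^{2n}$, with norms $\|\cdot\|$ and $\|\cdot\|_*$, and begin with Lozanovskii's normalization \cite{Loz69}. Let $t$ maximize $\prod t_i$ over the nonnegative vectors of the unit ball. For any other such vector $v$, differentiation along the segment from $t$ to $v$ gives $\sum v_i/t_i\le2n$. Hence, after replacing $e_i$ by $\sqrt{2n}\,t_ie_i$, every vector of signs has norm at most $\sqrt{2n}$ both in the space and in its dual. The numbers $d(G)$ do not change. From now on we therefore have
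\begin{equation}\label{eq:loz}
\|v\|_1\le\sqrt{2n}\,\min\{\|v\|,\|v\|_*\},\qquad v\in\R^{2n},
\end{equation}
and every orthonormal basis of $\R^{2n}$ with entries $\pm(2n)^{-1/2}$ is an Auerbach basis.

Let $n=2^m$ and $V=\mathbb F_2^m$, and write $\R^{2n}=\R^V\oplus\R^V$ according to the two halves of the index set. Put $\chi(b,y)=(-1)^{b\cdot y}$. The matrix $W=(n^{-1/2}\chi(b,y))_{b,y\in V}$ is symmetric and orthogonal, and we denote its rows by $w_b$. Our Auerbach basis is
\begin{equation}\label{eq:basis}
u_b^{\pm}=\frac1{\sqrt2}\,\big(w_b,\ \pm w_{\pi(b)}\big),\qquad b\in V,
\end{equation}
where $\pi$ is a suitable permutation of $V$.

\subsection{The choice of the permutation}
For $0<\delta<1$ put
\[
\CC=\big\{v\in\{-1,0,1\}^V:\ \|Wv\|_1\le\delta n\big\}.
\]
We first show that this set is small. The number of vectors $q\in\mathbb Z^V$ with $\|q\|_1\le r$ is at most
\[
\delta^{-r}\sum_{q\in\mathbb Z^V}\delta^{\|q\|_1}=\delta^{-r}\Big(\frac{1+\delta}{1-\delta}\Big)^n .
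\]
For $v\in\CC$ let $q(v)\in\mathbb Z^V$ be obtained by rounding the coordinates of $Wv$ towards zero. Then $\|q(v)\|_1\le\delta n$ and $\|Wv-q(v)\|_2^2\le\|Wv\|_1\le\delta n$. If $q(v)=q(v')$, then $v-v'$ is an integer vector with $\|v-v'\|_1\le\|v-v'\|_2^2\le4\delta n$. Therefore
\[
\#\CC\le\Big(\delta^{-5\delta}\Big(\frac{1+\delta}{1-\delta}\Big)^2\Big)^n .
\]
The base of this power tends to $1$ as $\delta\to0$. We fix an absolute constant $\delta$ for which $\#\CC\le2^{n/8}$.

\begin{lemma}\label{lem:perm}
If $n$ is large enough, there is a permutation $\pi$ of $V$ with the following properties.
\begin{enumerate}
\item[(a)] If $v\in\CC$ takes each of the values $1$ and $-1$ at least $n/4$ times, then $v\circ\pi^{-1}\notin\CC$.
\item[(b)] If $v,v'\in\CC$, the pointwise product $vv'$ has support of size at least $n/2$, and $y\in V\setminus\{0\}$, then $vv'$ does not coincide on its support with the function $\chi(\pi^{-1}(\cdot),y)$.
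\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\pi$ uniformly at random. For $v$ as in (a), the set where $v\circ\pi^{-1}=1$ is a uniformly distributed set of a fixed size between $n/4$ and $3n/4$. So $v\circ\pi^{-1}$ equals a given vector with probability at most $\binom{n}{n/4}^{-1}\le2^{-n/2}$. Hence (a) fails with probability at most $(\#\CC)^22^{-n/2}\le2^{-n/4}$.

For $y\ne0$ the function $\chi(\pi^{-1}(\cdot),y)$ is uniformly distributed among the vectors of signs with sum zero. It takes prescribed values on a given set of size at least $n/2$ with probability at most
\[
2^{n/2}\binom n{n/2}^{-1}\le(n+1)2^{-n/2}.
\]
Summing over $v$, $v'$ and $y$, we see that (b) fails with probability at most $n(n+1)2^{-n/4}$. Both bounds tend to zero.
\end{proof}

\subsection{Stopping halfway}
Take $\pi$ from Lemma~\ref{lem:perm} and order the basis \eqref{eq:basis} arbitrarily. Let $K$ be its basis constant, $P$ the partial sum projection onto the first $n$ vectors, and $U=2P-I$. The matrix $U$ is symmetric, so its norm is at most $2K+1\le3K$ both for $\|\cdot\|$ and for $\|\cdot\|_*$. We claim that there is a set $G$, as in the statement of the theorem, such that
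\begin{equation}\label{eq:cols}
\|Ue_i\|_1\ge\delta\sqrt n,\qquad i\in G .
\end{equation}

We have $Uu_b^\pm=\theta_b^\pm u_b^\pm$, where $n$ of the numbers $\theta_b^\pm$ equal $1$ and the other $n$ equal $-1$. Put
\[
\alpha_b=\frac{\theta_b^++\theta_b^-}2,\qquad \beta_b=\frac{\theta_b^+-\theta_b^-}2 .
\]
For each $b$, one of these two numbers is $0$ and the other is $\pm1$. Besides, $\sum_b\alpha_b=0$. For the standard unit vectors $e_y\in\R^V$, formula \eqref{eq:basis} gives
\begin{align}
U(e_y,0)&=n^{-1/2}\sum_b\chi(b,y)\,\big(\alpha_bw_b,\ \beta_bw_{\pi(b)}\big),\label{eq:U1}\\
U(0,e_y)&=n^{-1/2}\sum_b\chi(\pi(b),y)\,\big(\beta_bw_b,\ \alpha_bw_{\pi(b)}\big).\label{eq:U2}
\end{align}

Suppose first that $\alpha$ has at least $n/2$ nonzero coordinates. Then it takes each of the values $\pm1$ at least $n/4$ times. By (a), one of the vectors $\alpha$ and $\alpha\circ\pi^{-1}$ is not in $\CC$. The first component of \eqref{eq:U1} is the translate by $y$ of $n^{-1/2}W\alpha$. The second component of \eqref{eq:U2} is the translate by $y$ of $n^{-1/2}W(\alpha\circ\pi^{-1})$. So \eqref{eq:cols} holds for all indices in one of the two halves.

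Otherwise $\beta$ has at least $n/2$ nonzero coordinates. The second component of \eqref{eq:U1} equals $n^{-1/2}Wv_y$, where $v_y(\pi(b))=\beta_b\chi(b,y)$. For $y\ne y'$ we have
\[
(v_yv_{y'})(\pi(b))=\beta_b^2\,\chi(b,y+y').
\]
By (b), at most one of the vectors $v_y$ belongs to $\CC$. So \eqref{eq:cols} holds for all indices in the first half with at most one exception. The claim is proved.

\subsection{The norm estimate}
Let $a$ be supported on $G$, and let $(r_i)$ be independent random signs. We use, in turn, unconditionality together with \eqref{eq:loz}, Khintchine's inequality, Minkowski's inequality and \eqref{eq:cols}:
\begin{multline*}
3K\sqrt{2n}\,\|a\|\ge\mathbb E\Big\|\sum_{i\in G}r_ia_iUe_i\Big\|_1\ge\frac12\sum_{j=1}^{2n}\Big(\sum_{i\in G}a_i^2U_{ji}^2\Big)^{1/2}\\
\ge\frac12\Big(\sum_{i\in G}a_i^2\|Ue_i\|_1^2\Big)^{1/2}\ge\frac{\delta\sqrt n}2\,\|a\|_2 .
\end{multline*}
Thus $\|a\|_2\le(9K/\delta)\|a\|$. The same computation gives $\|a\|_2\le(9K/\delta)\|a\|_*$. A vector supported on $G$ has a norming functional supported on $G$, so the latter inequality implies $\|a\|\le(9K/\delta)\|a\|_2$. Hence $d(G)\le(9K/\delta)^2$, and Theorem~\ref{thm:fin} is proved with $c=\delta/9$.

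For the $\ell^p$ norm on $\R^{2n}$, the same inequalities applied to $a=e_i$ give $K\ge c\,(2n)^{|1/p-1/2|}$. Up to the constant, this is the largest basis constant that an orthogonal basis of this space can have.

\section{Proof of Theorem 3}

Let $E=\sum\eps_n$. Multiplying the vectors by scalars between $1$ and $(1+E)^{1/2}$, we may assume that $\|x_n\|^2=\|x_n^*\|^2\le1+\eps_n$. Write $x_n=(a_n,h_n)$ and $x_n^*=(b_n,g_n)$, where $a_n\in F$, $b_n\in F^*$ and $h_n,g_n\in\ell^2$. Since $x_n^*(x_n)=1$, we have
\begin{equation}\label{eq:defect}
\big(\|a_n\|^2+\|b_n\|^2-2b_n(a_n)\big)+\|h_n-g_n\|_2^2=\|x_n\|^2+\|x_n^*\|^2-2\le2\eps_n .
\end{equation}
Both terms on the left are nonnegative. In particular, $\sum\|h_n-g_n\|_2^2\le2E$.

Next we estimate the components in $F$ and $F^*$. Fix $N$ and consider the matrix $M=(b_m(a_n))_{m,n=1}^N$. By biorthogonality and the inequality $-\langle h,g\rangle\le\frac14\|h-g\|_2^2$, for $v\in\R^N$ we have
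\begin{multline*}
\langle Mv,v\rangle=\|v\|_2^2-\Big\langle\sum v_nh_n,\sum v_ng_n\Big\rangle\\
\le\|v\|_2^2+\frac14\Big\|\sum v_n(h_n-g_n)\Big\|_2^2\le\Big(1+\frac E2\Big)\|v\|_2^2 .
\end{multline*}
The rank of $M$ is at most $\dim F$. Computing the trace in an orthonormal basis which extends an orthonormal basis of the range of $M$, we get
\[
\sum_{n=1}^Nb_n(a_n)=\operatorname{tr}M\le\Big(1+\frac E2\Big)\dim F .
\]
This bound does not depend on $N$, so \eqref{eq:defect} yields $\sum(\|a_n\|^2+\|b_n\|^2)<\infty$.

Choose an inner product on $F$. It identifies both $X$ and $X^*$, up to equivalence of norms, with one Hilbert space, whose norm we denote by $|\cdot|$. We have shown that
\[
B=\sum_n|x_n-x_n^*|^2<\infty .
\]
The rest is a standard argument about quadratically close systems. For $v\in c_{00}$ put $x=\sum v_nx_n$ and $y=\sum v_nx_n^*$. Then $\langle x,y\rangle=\|v\|_2^2$, and therefore
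\[
|x|^2+|y|^2=|x-y|^2+2\|v\|_2^2\le(B+2)\|v\|_2^2 .
\]
Together with $\|v\|_2^2\le|x|\,|y|$, this gives
\[
(B+2)^{-1/2}\|v\|_2\le\Big|\sum v_nx_n\Big|\le(B+2)^{1/2}\|v\|_2 ,
\]
which proves Theorem~\ref{thm:iso}.

\end{document}
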